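# The onset of global synchronization in large modular networks of coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transition to global coherence for noiseless phase oscillators with independent, identically distributed frequencies on large modular networks. The standard theory places this transition at $k_0/\lambda$, where $\lambda$ is the largest eigenvalue of the adjacency matrix. Starting from the finite system, we prove that locked modules of size $D$ obey, on times of order $\sqrt D$, a second Kuramoto model. Its frequencies are Gaussian, with a spread that depends on the coupling strength. This gives an exact criterion for global coherence, in terms of the largest eigenvalue of a renormalized matrix, and the order parameter past the transition. We find that the critical coupling can exceed $k_0/\lambda$ by any factor, even on nearly regular graphs of large degree. We also construct unweighted graphs of large minimum degree on which increasing the coupling destroys and restores coherence any prescribed number of times.

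## I. Introduction

A basic question about a network of oscillators is how strong the coupling must be for a common rhythm to appear. The usual setting is the Kuramoto model [1],

$$\dot\theta_n=\omega_n+k\sum_m A_{nm}\sin(\theta_m-\theta_n),\qquad r(t)=\frac{\left|\sum_n d_ne^{i\theta_n}\right|}{\sum_n d_n}. \tag{1}$$

Here $A$ is symmetric and nonnegative, $d_n=\sum_mA_{nm}$, and the $\omega_n$ are independent with an even unimodal density $g$.

For networks of large degree, Restrepo, Ott and Hunt [2] derived a self consistent equation for the local fields, the *frequency distribution approximation* (FDA). It predicts that $r$ becomes positive at

$$k=k_0/\lambda,\qquad k_0=2/(\pi g(0)), \tag{2}$$

and increases thereafter. Their derivation gives all local fields the same phase, and discards a random sum in the imaginary part of the self consistency condition.

Chiba and Medvedev [3] established the eigenvalue threshold for the continuum limit on convergent graph sequences, where the size tends to infinity at fixed time. Simulations show departures from Eq. (2) on scale free networks [4], and a dependence of the transition on how modules are linked [5]. Collective phase equations have been derived for infinite populations [6], and modules have been treated as effective nodes [7].

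The closest earlier results are those of Refs. [8,9]. Skardal and Restrepo [8] found separate local and global transitions in modular networks. They prescribed the distribution of module frequencies and suggested finite sampling as one possible origin for it. Luçon and Poquet [9] proved that sampling makes a single population of $N$ oscillators rotate at a speed of order $N^{-1/2}$. Their theorem requires noise and a small disorder with finitely many values. Sampling effects without noise are studied in Refs. [10,11].

In this paper we keep the term discarded in Ref. [2] and control it rigorously, without noise and at every coupling for which the modules lock internally. In the networks we consider, Eq. (2) marks only the appearance of local order. We determine when the whole network is coherent and compute $r$. The set of coherent couplings need not be an interval. Re-entrant transitions are known in models with noise or a pacemaker [12,13]; here they occur in Eq. (1) itself.

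Section II states the results and Sec. III gives examples. Section IV proves the stability of the FDA state, and Sec. V derives the slow dynamics. Section VI is a discussion. Two longer proofs are in Appendices A and B.

## II. Self consistent analysis

We assume that $g$ is even and nonincreasing on $[0,\infty)$. We also assume that it is holomorphic in a strip $|\mathrm{Im}\,\omega|<2y$, where it decays faster than any power. The Gaussian is an example.

Node $n$ feels the field $H_n=k\sum_mA_{nm}e^{i\theta_m}$. In a field $H$, the variable $z=e^{i\theta}$ obeys

$$\dot z=i\omega z+\tfrac12(H-\bar Hz^2), \tag{3}$$

and the oscillator exerts the torque $\mathrm{Im}(\bar Hz)=\omega-\dot\theta$ on its neighbors.

### A. Local order

In a constant field $h>0$, the mean velocity and mean torque are

$$\rho_h(\omega)=\mathrm{sgn}(\omega)\sqrt{(\omega^2-h^2)_+},\qquad f_h(\omega)=\omega-\rho_h(\omega).$$

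Let $\gamma_h=\sqrt{h^2-\omega^2}$, with positive real part for $\mathrm{Im}\,\omega>0$ and extended continuously to real $\omega$. The fixed point $a_h=(i\omega+\gamma_h)/h$ of Eq. (3) satisfies $|a_h|\le1$, and $f_h=h\,\mathrm{Im}\,a_h$ for real $\omega$.

The stationary law $P_h$ of $(\omega,\theta)$ is obtained by drawing $\omega$ from $g$ and setting

$$e^{i\theta}=\frac{a_h+e^{i\Phi}}{1+\bar a_he^{i\Phi}}, \tag{4}$$

with $\Phi$ uniform. Locked oscillators ($|\omega|\le h$) sit at $a_h$. For the others, $\dot\Phi=\rho_h$.

We need three averages:

$$R(h)=\int g\,a_h\,d\omega=h\int_{-1}^1g(hx)\sqrt{1-x^2}\,dx,$$

$$\sigma^2(h)=\int g f_h^2\,d\omega,\qquad \zeta(h)=-\int g'f_h\,d\omega>0. \tag{5}$$

The function $R$ increases from $0$ to $1$, and $(R/h)'<0$. Since $f_h(\omega)=hf_1(\omega/h)$ and $\int f_1^2=4/3$,

$$R(h)\sim h/k_0,\qquad \sigma^2(h)\sim\tfrac43g(0)h^3\qquad(h\to0). \tag{6}$$

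The FDA is the case $G=kA$ of

$$h_p=\sum_qG_{pq}R(h_q). \tag{7}$$

**Theorem 1.** *Let $G\ne0$ be nonnegative and irreducible, with $\mu_pG_{pq}$ symmetric for some weights $\mu_p>0$.*

*(a) Equation (7) has a nonzero solution $h\ge0$ if and only if the largest eigenvalue $\lambda(G)$ exceeds $k_0$. This solution is unique and positive.*

*(b) Its dispersion relation, Eq. (16), has no root in $\mathrm{Re}\,s\ge0$ except a simple root at $s=0$, which corresponds to rotation.*

Part (a) is a standard property of concave monotone maps [14]. Part (b) extends to all such networks the stability known for all-to-all coupling [15,16].

### B. Slow dynamics of the modules

Fix finitely many classes $p$, partitioned into modules $\alpha$, and a number $\nu\in[0,1/4]$. Class $p$ has $\lfloor\mu_pD\rfloor$ nodes. Of these, $\lfloor c_pD^{1-\nu}\rfloor$ are *ports*, where $c_p\geq 0$, and $c_p\le\mu_p$ if $\nu=0$. For $n$ in class $p$ and $m$ in class $q$, put

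$$A_{nm}=\begin{cases}W_{pq}&\text{in the same module},\\ D^{2\nu-1/2}B_{pq}&\text{for ports in different modules},\\0&\text{otherwise.}\end{cases} \tag{8}$$

The matrices $W$ and $B$ are symmetric and nonnegative, and $W$ is nonzero and irreducible on each module. Diagonal entries of $A$ do not affect the dynamics.

The choice $\nu=0$ describes weak links spread over whole classes. The choice $\nu=1/4$, with $W_{pq},B_{pq}\in\{0,1\}$, describes unweighted graphs. In all cases every degree is of order $D$, and the total weight between linked modules is of order $D^{3/2}$.

Set $k=K/D$, and let $G^\alpha_{pq}=KW_{pq}\mu_q$ for $p,q\in\alpha$. The links between modules add only $O(D^{3/4})$ to any degree, so $k\lambda\to\max_\alpha\lambda(G^\alpha)$.

We assume $\lambda(G^\alpha)>k_0$ for every module. Let $h_p$ be the positive solution of Eq. (7) on each module, and put $R_p=R(h_p)$. Define

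$$\Gamma_\alpha=\sum_{p\in\alpha}\mu_p\zeta(h_p),\qquad S_\alpha^2=\sum_{p\in\alpha}\mu_p\sigma^2(h_p),$$

$$J_{\alpha\beta}=K\sum_{p\in\alpha,\,q\in\beta}c_pc_qB_{pq}R_pR_q. \tag{9}$$

Each module starts in its FDA state, with an arbitrary overall phase. That is, $\theta_n(0)=\psi^0_\alpha+\vartheta_n$, where the pairs $(\omega_n,\vartheta_n)$ are independent and have law $P_{h_p}$ in class $p$.

**Theorem 2.** *Let $\xi_\alpha=D^{-1/2}\sum_{p\in\alpha}\sum_{n\in p}f_{h_p}(\omega_n)$, and let $\Psi$ solve*

$$\Gamma_\alpha\frac{d\Psi_\alpha}{d\tau}=\xi_\alpha+\sum_\beta J_{\alpha\beta}\sin(\Psi_\beta-\Psi_\alpha),\qquad\Psi(0)=\psi^0. \tag{10}$$

*Let $Z_p(t)$ be the mean of $e^{i\theta_n(t)}$ over class $p$. For each $T$ there is a constant $C$ such that, with probability tending to one as $D\to\infty$,*

$$\big|Z_p(\tau\sqrt D)-R_pe^{i\Psi_\alpha(\tau)}\big|\le CD^{-1/100}$$

*for all $\psi^0$, all $\tau\le T$, and all $\alpha$ and $p\in\alpha$.*

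By the central limit theorem, the $\xi_\alpha$ tend to independent centered Gaussians with variances $S_\alpha^2$. These variances depend on $K$. A locked oscillator passes its whole detuning to its neighbors, whereas a rapidly drifting one passes almost none.

### C. The critical coupling

To obtain a sharp transition, regard the modules above as types and take $M$ copies of each. Divide every $c_p$ by $\sqrt M$, and use $B$ to link distinct copies, including copies of the same type. Assume that $J$ is nonzero and irreducible.

Let the initial phases of the copies be independent of each other and of the node variables, with $\mathbb E\,e^{il\psi^0}=a_0^{\,l}$ for $l\ge1$ and some $a_0\in(0,1]$. The value $a_0=1$ gives the in-phase state of Ref. [2]. A small $a_0$ gives a slight bias away from global incoherence.

Write $R_*$ for the function $R$ of the standard Gaussian, and $d_p=\sum_qW_{pq}\mu_q$, where $q$ runs over the module of $p$.

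**Theorem 3.** *The limit $r_\infty=\lim_{\tau\to\infty}\lim_{M\to\infty}\lim_{D\to\infty}r(\tau\sqrt D)$ exists, the inner limits being in distribution, and does not depend on $a_0$. It is positive if and only if*

$$\boxed{\ \Lambda(K)\equiv\lambda\!\left(\frac{J_{\alpha\beta}}{\sqrt{S_\alpha S_\beta}}\right)>\sqrt{\frac8\pi}\ } \tag{11}$$

*In that case*

$$r_\infty=\frac{\sum_\alpha x_\alpha\sum_{p\in\alpha}\mu_pd_pR_p}{\sum_p\mu_pd_p},\qquad x_\alpha=R_*\Big(\sum_\beta\frac{J_{\alpha\beta}x_\beta}{S_\alpha}\Big), \tag{12}$$

*where $x$ is the unique positive solution of the second equation.*

The FDA amounts to setting $x_\alpha=1$ in Eq. (12). For a single type, it is recovered as $\Lambda\to\infty$.

For a single type, $h\to0$ as $k\lambda\downarrow k_0$, because any limit point solves Eq. (7) at threshold. Equation (6) then gives $\Lambda=O(|h|^{1/2})\to0$. There is therefore always an interval of couplings above $k_0/\lambda$ without global coherence.

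### D. Summary and range of validity

| Order | Time scale | Criterion | Order parameter |
|---|---|---|---|
| Within a module | $1$ | $\lambda(G^\alpha)>k_0$ | Eq. (7) |
| Between modules | $\sqrt D$ | $\Lambda>\sqrt{8/\pi}$ | Eq. (12) |

No expansion about the threshold is involved. The theorems concern the networks (8), the initial states described above, and the stated order of limits. They make no claim about $t\to\infty$ for one fixed finite network. The hypothesis on $g$ excludes Lorentzian and compactly supported densities.

## III. Examples

Both examples are unweighted graphs with one module type, so $\Lambda=J/S$.

### A. Linked cliques

Take one class, with $\mu=W=B=1$ and $c^2=b$. Each module is a clique of $D$ nodes with about $bD^{3/2}$ outgoing links. Then

$$K=h/R(h),\qquad \Lambda=b\,hR(h)/\sigma(h).$$

Let $g$ be Gaussian. We have

$$\frac{\Lambda^2}{b^2}=R(h)\,\frac{\int g(hx)\sqrt{(1-x^2)_+}\,dx}{\int g(hx)f_1(x)^2\,dx}.$$

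The fraction is the mean of a nonincreasing function of $|x|$ under the weight $g(hx)f_1^2$. Increasing $h$ multiplies this weight by a decreasing function of $|x|$, which raises the mean. So $\Lambda$ increases from $0$ to $\infty$, and Eq. (11) defines a unique critical coupling $k_c$.

For unit variance and small $h$, we have $\Lambda^2\sim3\pi^2g(0)b^2h/16$ and $K/k_0-1\sim h^2/8$. For large $h$, we have $\Lambda\sim bK$. Therefore

$$\frac{k_c\lambda}{k_0}-1\sim\frac{4096}{9\pi^5b^4}\quad(b\to\infty),\qquad\frac{k_c\lambda}{k_0}\sim\frac1b\quad(b\to0). \tag{13}$$

The ratio $k_c\lambda/k_0$ takes every value in $(1,\infty)$. Yet for every $b$, the eigenvalue $\lambda$ and all the degrees are $D(1+o(1))$.

### B. Repeated loss of coherence

**Corollary.** *For every $g$ as above and every $L$, there are unweighted networks of the form (8) and couplings $k_0/\lambda<k_1<\dots<k_{2L+1}$ such that $r_\infty>0.49$ at odd indices and $r_\infty=0$ at even indices.*

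*Proof.* The module has a core clique made of classes $0,1',\dots,L'$, with $\mu_0=1$ and $\mu_{j'}=\epsilon^{2j}$. It also has peripheral classes $j=1,\dots,L$, with $\mu_j=\epsilon^{-4j}$. A node of class $j$ is linked to all of class $j'$ and to nothing else. The ports lie in class $0$, with $B_{00}=1$ and $c_0^2=b=\sigma(1)$.

Take $K=\epsilon^{-i}$ with $1\le i\le2L+1$, and let $\epsilon\to0$. By the comparison principle of Sec. IV, the core fields are at least the field of an isolated clique. Hence $R_p\to1$ in the core, $J\sim Kb$, and $h_j\sim\epsilon^{2j-i}$. Since $\sigma^2\le\int g\omega^2$, the core contributes $O(1)$ to $S^2$. Thus

$$\frac{b^2}{\Lambda^2}=\sum_{j=1}^L\frac{\sigma^2(h_j)}{h_j^2}+o(1).$$

The function $\sigma^2(h)/h^2$ tends to zero both as $h\to0$ and as $h\to\infty$.

For even $i$, exactly one term survives, and $\Lambda\to1<\sqrt{8/\pi}$. For odd $i$, none survives, so $\Lambda\to\infty$ and $x\to1$. Every link has an end in the core, so the core carries at least half of the total degree. Equation (12) then gives $r_\infty\ge\frac12-o(1)$. A sufficiently small fixed $\epsilon$ completes the proof. ∎

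Coherence is lost each time a peripheral class begins to lock, because the random torque of that class then outgrows the coupling between modules.

## IV. Linear stability of the locked state

We first prove Theorem 1(a), using the following comparison principle. If $0\le h'\le GR(h')$ and $h''\ge GR(h'')$ with $h''>0$, then $h'\le h''$. Otherwise $c=\max_ph'_p/h''_p>1$, and

$$h'\le GR(ch'')<c\,GR(h'')\le ch''$$

in every component, which contradicts the definition of $c$. Nonzero solutions are positive by irreducibility, so there is at most one.

If $\lambda(G)>k_0$, a small multiple of the Perron vector satisfies $h\le GR(h)$. Its iterates under $h\mapsto GR(h)$ increase to a solution. If $\lambda(G)\le k_0$, pair the inequality $h\le GR(h)$ with the left Perron vector. Since $R(h)<h/k_0$ for $h>0$, this forces $h=0$.

For part (b), drive oscillators with initial law $P_h$ by a prescribed field $H(t)$. For real $\omega$, the flow of Eq. (3) consists of Möbius automorphisms of the disc. By the mean value property, $a(t,\omega)=\mathbb E[z(t)\mid\omega]$ solves Eq. (3) with $a(0)=a_h$. This is the Ott–Antonsen reduction [17,18].

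For $\mathrm{Im}\,\omega\ge0$ the flow maps the closed disc into itself. Thus $a$ is holomorphic in the upper half plane and bounded by one, and the mean of $z$ is

$$\mathcal Z[H](t)=\langle a(t)\rangle,\qquad\langle F\rangle\equiv\int_{\mathbb R+iy}gF\,d\omega. \tag{14}$$

On this line $\mathrm{Re}\,\gamma_h\ge y$, since $2(\mathrm{Re}\,\gamma_h)^2=|h^2-\omega^2|+h^2-\mathrm{Re}\,\omega^2\ge2y^2$.

Write $H=e^{i\psi}(h+u)$ and $a=e^{i\psi}(a_h+v)$, with $\psi(0)=0$. Put $w_\pm=(1\pm a_h^2)/2$. Equation (3) becomes

$$\dot v=-\gamma_hv+w_-\mathrm{Re}\,u+iw_+\mathrm{Im}\,u-i\dot\psi\,a_h+Q,\qquad v(0)=0, \tag{15}$$

where $Q=-\frac12(h+\bar u)v^2-\bar ua_hv-i\dot\psi v$.

Setting $\psi=0$, dropping $Q$ and imposing $u=G\langle v\rangle$ gives the dispersion relation

$$\det[I-G\chi_-(s)]\,\det[I-G\chi_+(s)]=0. \tag{16}$$

Here $\chi_\pm$ is diagonal, with entries $\langle w_\pm/(s+\gamma_h)\rangle$ evaluated at $h=h_p$. The symmetry $\omega\to-\bar\omega$ makes these entries real for real $s$. The identities $w_+=a_h\gamma_h/h$ and $w_-=\gamma_h\partial_ha_h$ give

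$$\chi_+(0)=R(h)/h,\qquad\chi_-(0)=R'(h)<R(h)/h. \tag{17}$$

Consider one entry $\chi$, of either sign. For real $\Omega$, put $\omega_*=\sqrt{h^2+\Omega^2}$. Then $\mathrm{Im}\,\chi(i\Omega)=-\Omega\langle w/(\omega_*^2-\omega^2)\rangle$.

The integral of $w/(\omega_*^2-\omega^2)$ along $\mathbb R+iy$ vanishes, as one sees by closing the contour upward. We may therefore subtract $g(\omega_*)$ from $g$, which removes the poles, and return to the real axis:

$$\Big\langle\frac{w}{\omega_*^2-\omega^2}\Big\rangle=\int_{\mathbb R}\frac{g(\omega)-g(\omega_*)}{\omega_*^2-\omega^2}\,\mathrm{Re}\,w\;d\omega>0. \tag{18}$$

The sign follows from unimodality and from $|a_h|\le1$, with strict inequality for $|\omega|>h$. In particular, $\chi'(0)<0$.

Since $\chi\to0$ at infinity, the maximum principle gives $\mathrm{Im}\,\chi(s)<0$ for $\mathrm{Re}\,s\ge0$ and $\mathrm{Im}\,s>0$. It follows that $\chi$ decreases strictly to zero along the positive real axis.

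Suppose now that $u=G\chi_\pm(s)u$, with $u\neq0$ and $\mathrm{Re}\,s\ge0$. The symmetry of $\mu_pG_{pq}$ makes $\sum_p\mu_p\bar\chi_p|u_p|^2$ real, so $s$ must be real.

The matrix $G\chi_+(0)$ has the positive eigenvector $h$ with eigenvalue one. This is therefore its spectral radius, and it is simple. By Eq. (17) and monotonicity, every other $G\chi_\pm(s)$ with $s\ge0$ has a smaller spectral radius. Finally, the Perron eigenvalue of $G\chi_+(s)$ has a negative derivative at zero, because $\chi_+'(0)<0$. The root is simple, and Theorem 1 is proved.

## V. Effect of sampling fluctuations

We now prove Theorem 2. Constants $C$ do not depend on $D$. We call a field *$\delta$-slow* if $H=e^{i\psi}(h+u)$ with $\psi(0)=0$ and $|u|,|\dot\psi|\le\delta$. We write $\|v\|$ for the supremum of $|v|$ on $\mathbb R+iy$.

**Lemma 1.** *For small $\delta$ and any $\delta$-slow field:*

*(a) $\|v(t)\|\le C\int_0^te^{-y(t-t')/2}(|u|+|\dot\psi|)\,dt'$.*

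*(b) Replace $H$ by a $\delta$-slow field $H'$ with the same $\psi$, and shift $\omega$ in Eq. (3) by $\epsilon$, with $|\epsilon|\le\delta$. For the same initial data, $\mathcal Z$ changes by at most $C(\sup|H-H'|+|\epsilon|)$.*

*(c) $\displaystyle\int_0^t\mathrm{Im}(\bar H\mathcal Z)\,dt'=-\zeta(h)\psi(t)+O\Big(\delta+\int_0^t(|u|^2+\dot\psi^2)\,dt'\Big)$.*

*Proof.* Equation (15) and $|v|\le2$ give

$$\tfrac d{dt}|v|\le-y|v|+\tfrac h2|v|^2+C(|u|+|\dot\psi|).$$

Part (a) follows by continuity. The bound $\|v\|\le C\delta$ also holds with the frequency shift, which enters Eq. (15) in the same way as $\dot\psi$.

In (b), the difference of the two solutions $a,a'$ obeys a linear equation. Its coefficient is $i\omega-\bar H(a+a')/2=-\gamma_h+O(\delta)$, and its source is $O(|H-H'|+|\epsilon|)$. This gives the bound.

For (c), note that

$$\mathrm{Im}(\bar H\mathcal Z)=-R\,\mathrm{Im}\,u+h\,\mathrm{Im}\langle v\rangle+O(|u|\,\|v\|).$$

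Integrate Eq. (15) in time and divide by $\gamma_h$. Up to the stated error, (a) gives

$$\int\mathrm{Im}\langle v\rangle=\chi_+(0)\int\mathrm{Im}\,u-\langle a_h/\gamma_h\rangle\psi(t).$$

The terms in $\mathrm{Im}\,u$ cancel by Eq. (17). Since $\partial_\omega a_h=ia_h/\gamma_h$, integration by parts gives $h\langle a_h/\gamma_h\rangle=\zeta(h)$. ∎

For a module with class fields $H_p$, choose one class, labeled $1$, and define the module phase by

$$\dot\psi=\mathrm{Im}(e^{-i\psi}H_1)/h_1,\qquad\psi(0)=0. \tag{19}$$

Put $u_p=e^{-i\psi}H_p-h_p$, so that $\dot\psi=\mathrm{Im}\,u_1/h_1$.

**Lemma 2.** *Suppose that continuous fields satisfy $H_p=\sum_qG_{pq}\mathcal Z[H_q]+\eta_p$ on $[0,t_1]$, with $\sup|\eta|$ sufficiently small. Then $\|u\|_{L^2}\le C\|\eta\|_{L^2}$ and $\|u\|_{L^\infty}\le C\|\eta\|_{L^\infty}$, uniformly in $t_1$.*

*Proof.* Insert the Duhamel formula for Eq. (15) into $u=G\langle v\rangle+e^{-i\psi}\eta$. This gives convolution equations for $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$, with real, exponentially decaying kernels $\mathcal K_-$ and $\mathcal K_+$. Their sources are bounded by $|\eta|+Ce^{-yt}*\|Q\|$.

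The first kernel has Laplace transform $\hat{\mathcal K}_-=G\chi_-$. For the second, use $\langle a_h/(s+\gamma_h)\rangle=h[\chi_+(0)-\chi_+(s)]/s$ and $G\chi_+(0)h=h$. With $\mathbf e_1$ the first coordinate vector, these give

$$I-\hat{\mathcal K}_+=[I-G\chi_+(s)]\Big[I+\frac{h\,\mathbf e_1^T}{s\,h_1}\Big].$$

The last factor has determinant $1+1/s$, which cancels the simple root in Theorem 1. So $\det(I-\hat{\mathcal K}_\pm)\ne0$ for $\mathrm{Re}\,s\ge0$.

By the Paley–Wiener theorem [19], an integrable kernel with this property has an integrable resolvent. While $u$ is small, Lemma 1(a) then gives

$$\|u\|\le C\|\eta\|+C\|u\|_{L^\infty}\|u\|$$

in both norms. Since $u(0)=\eta(0)$, a continuity argument absorbs the last term. ∎

The actual fields depend on the sampled frequencies, so we need estimates that hold for all fields at once. Set $\delta=D^{-1/5}$ and $t_D=T\sqrt D$. Given constants $C_l$, call $H$ *admissible* on $[0,t_1]$ if it is $\delta$-slow and $|H^{(l)}|\le C_lD^{l/100}$ for $l\le100$.

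**Lemma 3.** *Draw $n\le CD$ oscillators independently from $P_h$. When they are driven by $H$, let*

$$e(t)=\frac1D\sum_{i=1}^n\big(z_i(t)-\mathcal Z[H](t)\big).$$

*With probability tending to one, the following hold for all $t\le t_1\le t_D$ and all admissible $H$:*

$$|e(t)|\le C(\sqrt{nX}+X)/D,\qquad X\equiv D^{0.53}, \tag{20}$$

$$\int_0^t|e|^2\,dt'\le CD^{-0.05}, \tag{21}$$

$$\int_0^t\mathrm{Im}(\bar He)\,dt'=\frac tD\sum_if_h(\omega_i)+O(D^{-0.01}). \tag{22}$$

The proof is in Appendix A. The pointwise bound (20) is too weak to give Eq. (21), which also uses the dephasing of the drifting oscillators.

*Proof of Theorem 2.* Split each class into two groups, its ports and its other nodes. The other nodes feel the field $H_p$ generated inside the module. The ports feel $H_p+H_p^{\rm ext}$, where $|H_p^{\rm ext}|\le CD^{\nu-1/2}\ll\delta$.

With probability tending to one, Lemma 3 holds for every group and $\max|\omega_n|\le D^{0.01}$. Repeated differentiation of Eq. (1) then shows that all fields satisfy the derivative bounds required for admissibility.

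Fix a module and rotate it so that $\psi_\alpha^0=0$. Define $\psi$ by Eq. (19). Let $t_1\le t_D$ be the largest time up to which $|u_p|,|\dot\psi|\le\delta/2$. We may assume $t_1>0$, because $u(0)$ is of order $D^{-1/2}$ in probability. On $[0,t_1]$, every group of this module has an admissible field.

The error $\eta$ of Lemma 2 has three parts:

- The sampling errors $e_j$ of the groups.
- Rounding errors of order $1/D$.
- The response of the ports to $H^{\rm ext}$, which is $O(D^{-\nu}D^{\nu-1/2})$ by Lemma 1(b).

Thus $|\eta|\le C\sum_j|e_j|+CD^{-1/2}$. Lemmas 2 and 3 give

$$|u|+|\dot\psi|\le CD^{-0.235},\qquad\int_0^{t_1}(|u|^2+\dot\psi^2)\,dt\le CD^{-0.05}. \tag{23}$$

The first bound is $o(\delta)$, so $t_1=t_D$.

Undo the rotation and call the module phase $\psi_\alpha$. Groups of bounded size can be ignored, and every other group has size at least of order $D^{3/4}$. By Eq. (20) and Lemma 1(a), the mean of $e^{i\theta_n}$ over each such group is

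$$R_pe^{i\psi_\alpha}+O(D^{-0.11}). \tag{24}$$

Since $A$ is symmetric, the torques inside a module cancel exactly:

$$\frac1D\sum_{n\in\alpha}\mathrm{Im}(\bar H_ne^{i\theta_n})=\frac kD\sum_{n\in\alpha,\;m\notin\alpha}A_{nm}\sin(\theta_n-\theta_m). \tag{25}$$

By Eq. (24), the right side is

$$D^{-1/2}\Big[\sum_\beta J_{\alpha\beta}\sin(\psi_\alpha-\psi_\beta)+O(D^{-0.11})\Big].$$

Apply Lemma 1(c) and Eqs. (22) and (23) to each group on the left. The external field adds an error of order $D^{-\nu}\int|H^{\rm ext}|^2=O(D^{-1/4})$. The time integral of the left side is therefore

$$-\Gamma_\alpha[\psi_\alpha(t)-\psi_\alpha^0]+\xi_\alpha t/\sqrt D+O(D^{-0.01}).$$

So $\psi(\tau\sqrt D)$ satisfies the integral form of Eq. (10) with error $O(D^{-0.01})$. Gronwall's inequality and Eq. (24) complete the proof. None of the events used depends on $\psi^0$. ∎

## VI. Discussion

In a modular network, the largest eigenvalue of the adjacency matrix determines when locked states exist inside the modules. Whether the modules share a phase is decided by the torque balance (25), which is the imaginary part of the self consistency condition summed over a module.

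The random part of this balance vanishes per node as the degrees grow. It still matters when the coupling between modules is equally small. For this reason, large degrees alone do not justify Eq. (2) as the threshold for the global order parameter.

The replacement, Eq. (11), is again an eigenvalue condition, and it can be evaluated from the FDA solution alone. Its matrix depends nonlinearly on the coupling, because stronger coupling locks more oscillators and so increases the disorder felt by each module. This produces both the shifted threshold (13) and the repeated transitions of Sec. III B.

Our proof uses the fact that large groups of nodes feel identical fields. Extending it to modules with randomly placed links, and to nodes of bounded degree, remains open.

## Appendix A

Here we prove Lemma 3. We may assume $\max|\omega_i|\le D^{0.01}$. Then $|\dot e|\le CD^{0.01}$, so it suffices to treat $t,t_1\in D^{-1}\mathbb Z$. Phases are lifted to the real line.

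The phase $\varphi=\theta-\psi$ satisfies $|\dot\varphi-\omega+h\sin\varphi|\le2\delta$. Compare it with the autonomous equations of frequency $\omega\pm3\delta$, whose solutions advance by $t\rho_h(\omega\pm3\delta)$ to within $2\pi$. For any initial phase this gives

$$|\theta(t)-\theta(0)-t\rho_h(\omega)|\le Ct_D\sqrt\delta. \tag{A1}$$

The bound persists if the frequency is shifted by $\pm1/D$.

**Reduction to finitely many fields.** A bounded set in $C^l$ on an interval of length $\ell\ge1$ has $\epsilon$-entropy at most $C\ell\epsilon^{-1/l}$ in the supremum norm [20]. Rescale time by $D^{0.01}$ and take $l=100$. For each $t_1$, the admissible fields then have a $D^{-1}$-net of at most $\exp(CD^{0.52})$ admissible fields. Any estimate that fails with probability $O(e^{-X})$ for one field therefore holds, with probability tending to one, for all net points and grid times together.

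Let $H'$ be a net point. Let $\theta^\pm$ be driven by $H'$ with frequencies $\omega\pm1/D$, from the same initial phase. If $|H-H'|\le1/D$, the phases driven by $H$ and by $H'$ both lie between $\theta^-$ and $\theta^+$.

Put $\Delta=\theta^+-\theta^-$. Averaging the phase equations and using Lemma 1(b),

$$\mathbb E\Delta(t)=\frac{2t}D+\int_0^t\mathrm{Im}\big[H'\,\overline{(\mathcal Z^+-\mathcal Z^-)}\big]dt'\le CD^{-1/2}.$$

Also $0\le\Delta\le CD^{0.4}$ by Eq. (A1). Bernstein's inequality gives, with failure probability $O(e^{-X})$,

$$\sum_i\min(\Delta_i,2)\le CX,\qquad\sum_i\Delta_i\le CD^{0.93}.$$

Replacing $H$ by $H'$ thus changes $e$ by $O(X/D)$, which is harmless in Eqs. (20) and (21). The left side of Eq. (22) equals

$$\frac1D\sum_i(V_i-\mathbb EV),\qquad V=\omega t-\theta(t)+\theta(0), \tag{A2}$$

so it changes by $O(D^{-0.07})$.

It remains to treat a fixed admissible field. Equation (20) then follows from Hoeffding's inequality.

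**Proof of Eq. (21).** Write $e^{i\varphi}=a_h(\omega)+Y(t)$. The sum $\sum_i[a_h(\omega_i)-R]$ does not depend on $H$, and it is at most $D^{0.51}$ with probability tending to one. Its contribution is negligible.

Put $L=\delta^{-2/5}=D^{0.08}$. We claim that, for every $\phi$ of unit norm in $L^2[0,t]$,

$$\mathbb E\Big|\int_0^t\bar\phi\,Y\,dt'\Big|^2\le Ct_D/L. \tag{A3}$$

We divide the frequencies into three ranges.

First, the range $||\omega|-h|\le1/L$ has probability $O(1/L)$, and $|Y|\le2$. It contributes $O(t_D/L)$.

Second, for $|\omega|<h-1/L$, the phase $\varphi$ stays between the two values $\arcsin[(\omega\pm2\delta)/h]$. Hence $|Y|\le C\sqrt\delta$, which also suffices.

Third, for $|\omega|>h+1/L$, express $\varphi$ through the angle $\Phi$ of Eq. (4). Both $d\Phi/d\varphi$ and its inverse are at most

$$\frac{1+|a_h|}{1-|a_h|}=\sqrt{\frac{|\omega|+h}{|\omega|-h}}\le C\sqrt L.$$

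So $\dot\Phi=\rho_h+O(\delta\sqrt L)$. Moreover,

$$Y=\sum_{l\ge1}b_le^{il\Phi},\qquad b_l=(1-|a_h|^2)(-\bar a_h)^{l-1},$$

with $\sum|b_l|\le2$ and $|b_l|\le2/l$.

Cut $[0,t]$ into blocks of length $L$. On each block, replace $\Phi$ by uniform rotation at speed $\rho_h$. This changes $Y$ by $O(\delta L^2)=O(L^{-1/2})$, which is allowed in Eq. (A3).

Let $\hat\phi_j$ be the Fourier transform of $\bar\phi$ restricted to block $j$. Whatever the angle at the start of the block, the squared modulus of the block integral is at most

$$\Big(\sum_l|b_l|\,|\hat\phi_j(l\rho_h)|\Big)^2\le4\sum_l\frac{|\hat\phi_j(l\rho_h)|^2}{l}.$$

Since $\rho_h'\ge1$ in this range and $g$ is bounded, Plancherel's theorem bounds the expectation by $C\|\phi_j\|^2\sum_ll^{-2}$. There are $O(t_D/L)$ blocks, so the Cauchy–Schwarz inequality gives Eq. (A3).

We now use Talagrand's inequality in Bousquet's form [21]. Let $\tilde Y_i$ be independent, identically distributed, centered Hilbert space variables. Suppose $\|\tilde Y\|\le b$, and $\mathbb E|(\phi,\tilde Y)|^2\le s^2$ for all unit vectors $\phi$. Then, with probability at least $1-e^{-X}$,

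$$\Big\|\sum_{i=1}^n\tilde Y_i\Big\|^2\le C(nb^2+ns^2X+b^2X^2).$$

Apply this to $\tilde Y=Y-\mathbb EY$ in $L^2[0,t]$, with $b^2=Ct_D$ and $s^2=Ct_D/L$. After division by $D^2$, the three terms are of order $D^{-1/2}$, $D^{-0.05}$ and $D^{-0.44}$. This proves Eq. (21).

**Proof of Eq. (22).** Let $\Theta(\omega)$ be the phase at time $t$ of an oscillator started at zero. The flow preserves order, so $\theta(t)-\theta(0)-\Theta(\omega)$ is bounded by $2\pi$. By Hoeffding's inequality, this remainder contributes $O(D^{-0.235})$ to Eq. (A2).

The rest of $V$ is $tf_h-F$, where $F=\Theta-t\rho_h$. Since $\mathbb Ef_h=0$, it remains to show that

$$\sum_i[F(\omega_i)-\mathbb EF]=O(D^{0.99}).$$

By Eq. (A1), $|F|\le Ct_D\sqrt\delta$. Both $\Theta$ and $\rho_h$ are nondecreasing, so $F$ has total variation at most $Ct_DD^{0.01}$ on $|\omega|\le D^{0.01}$. The tails of $g$ outside this interval are negligible.

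Let $N(\omega)=\#\{i:\omega_i\le\omega\}-n\int_{-\infty}^\omega g$. Divide the interval into cells of length $\ell=\delta^{1/3}$. Apply Bernstein's inequality to intervals with endpoints in $D^{-1}\mathbb Z$. With probability tending to one, $|N|\le D^{0.51}$, and $N$ oscillates by at most $\sqrt\ell D^{0.51}$ on each cell. These events do not depend on $H$.

Up to negligible terms, the sum equals $-\int N\,dF$. Freezing $N$ on each cell bounds this by

$$CD^{0.52}\,t_D\big(\sqrt\delta/\ell+\sqrt\ell\big)\le CD^{1.02-1/30}\le CD^{0.99}.$$

This completes the proof. ∎

## Appendix B

Here we prove Theorem 3. By Theorem 2, the limit $D\to\infty$ is Eq. (10), with independent Gaussian $\xi$ and couplings $J_{\alpha\beta}/M$.

Let $\mathcal Y_\alpha[H]=\int g_\alpha a\,d\omega$, where $a$ solves Eq. (3) from $a_0$, and $g_\alpha$ is the centered Gaussian with standard deviation $S_\alpha/\Gamma_\alpha$. As $M\to\infty$, the mean of $e^{i\Psi}$ over the copies of type $\alpha$ converges on bounded intervals to the unique solution of

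$$X_\alpha=\mathcal Y_\alpha[H_\alpha],\qquad H_\alpha=\sum_\beta J_{\alpha\beta}X_\beta/\Gamma_\alpha. \tag{B1}$$

This is the usual mean field limit: compare each copy with an independent one driven by $H_\alpha$, and apply Gronwall's inequality. Reflection symmetry makes $X$ real. We must show that $X(\tau)\to x$ if Eq. (11) holds, and $X(\tau)\to0$ otherwise.

**Monotonicity.** We claim that $H\le H'$ implies $\mathcal Y[H]\le\mathcal Y[H']$ for real fields. By continuity we may take $a_0<1$. The derivative of $a(\tau)$ with respect to $H(\tau')$ is

$$\mathcal F(\omega)=\tfrac12\big(1-a(\tau')^2\big)\exp\int_{\tau'}^\tau(i\omega-Ha).$$

This function is bounded and holomorphic in the upper half plane. It suffices to show that its Gaussian averages are nonnegative.

Put $\omega=i\sqrt s$ and $U_\pm=\sqrt s\,(1\pm a)/(1\mp a)$. Equation (3) gives

$$\dot U_\pm=\tfrac12(s-U_\pm^2)\pm HU_\pm.$$

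The functions $U_\pm$ are holomorphic in $s$ off $(-\infty,0]$ and positive for $s>0$. For $\mathrm{Im}\,s>0$, their imaginary parts start positive and obey a linear equation with a positive source, so they stay positive. Hence $U_\pm$ are complete Bernstein functions of $s$ [22, Theorem 6.2]. So is $U=(U_++U_-)/2$.

Differentiating $\log(1-a^2)$ along Eq. (3) shows that

$$\frac{\mathcal F(i\sqrt s)}{\sqrt s}=\frac{\exp\big(-\int_{\tau'}^\tau U\big)}{U(\tau)+\sqrt s}.$$

For a nonzero Bernstein function $f$, both $e^{-f}$ and $1/f$ are completely monotone. Products of completely monotone functions are completely monotone [22]. The right side is therefore the Laplace transform of a positive measure.

On the other hand, Poisson's formula gives

$$\frac{\mathcal F(i\sqrt s)}{\sqrt s}=\frac1\pi\int_0^\infty e^{-qs}\Big[\int_{\mathbb R}e^{-q\omega^2}\mathcal F(\omega)\,d\omega\Big]dq.$$

By uniqueness of the Laplace transform, the bracket is nonnegative for every $q>0$. This proves the claim.

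In particular, as long as $X\ge0$ we have $X_\alpha\ge\mathcal Y_\alpha[0]=a_0\hat g_\alpha(\tau)>0$, where $\hat g_\alpha$ is the characteristic function. So $X$ is positive at all times.

**Limits.** Suppose a field is eventually equal to a constant $h>0$. For $\mathrm{Im}\,\omega>0$, the repelling fixed point $-1/a_h$ lies outside the closed disc, so $a\to a_h$. Shifting the contour gives $\mathcal Y_\alpha\to R_*(h\Gamma_\alpha/S_\alpha)$.

Let $\tilde G_{\alpha\beta}=J_{\alpha\beta}/S_\alpha$, whose largest eigenvalue is $\Lambda$. Comparison with eventually constant fields shows that the upper and lower limits of $X$ satisfy

$$\overline X\le R_*(\tilde G\overline X),\qquad\underline X\ge R_*(\tilde G\underline X). \tag{B2}$$

We apply Theorem 1(a) and its proof to $\tilde G$ and the standard Gaussian, for which $k_0=\sqrt{8/\pi}$. If $\Lambda\le\sqrt{8/\pi}$, then $\overline X=0$. Otherwise $\overline X\le x$, and also $\underline X\ge x$ provided that $\underline X>0$.

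To prove $\underline X>0$, take a small constant field $h$. On $\mathrm{Im}\,\omega=1$, the Duhamel formula gives $|a|\le e^{-\tau}+h$, and hence

$$\mathcal Y_\alpha[h](\tau)=a_0\hat g_\alpha(\tau)+\frac h2\int_0^\tau\hat g_\alpha+O(he^{-\tau}+h^3).$$

Here $\frac12\int_0^\infty\hat g_\alpha=\sqrt{\pi/8}\,\Gamma_\alpha/S_\alpha$.

Let $x^0>0$ be the Perron vector of $\tilde G$. Since $\Lambda\sqrt{\pi/8}>1$, there is a $\tau_0$ such that

$$\mathcal Y_\alpha\big[c(Jx^0)_\alpha/\Gamma_\alpha\big](\tau)>cx^0_\alpha$$

for all $\tau\ge\tau_0$ and all small $c>0$. Choose $c$ so small that $X>cx^0$ on $[0,\tau_0]$. By monotonicity, there can be no first later time at which a component of $X$ reaches that of $cx^0$. Thus $\underline X>0$, and $X\to x$.

Finally, $d_n=Dd_p+O(D^{3/4})$ in class $p$. Substituting the class means from Theorem 2 into the definition of $r$ gives Eq. (12). ∎
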